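\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\baselineskip=15pt

\title[Bergman and K\"ahler--Einstein Metrics]
{Optimal Comparison of the Bergman and\\
K\"ahler--Einstein Metrics on Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the comparison of the Bergman and
K\"ahler--Einstein metrics of convex domains in $\C^n$ depends on the
dimension. The two metrics agree up to a factor of order $n$, and this
order is optimal in both directions. In contrast, the $n$-th roots of
the Bergman kernel and of the K\"ahler--Einstein volume density agree
up to an absolute constant, even on $\C$-convex domains. This follows
from an inequality of Suita type for the K\"ahler--Einstein volume.
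\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

By Cheng--Yau \cite{CY} and Mok--Yau \cite{MY}, on every bounded
pseudoconvex domain $\Omega\subset\C^n$ there is a unique smooth
strictly plurisubharmonic solution $u=u_\Omega$ of
\begin{equation}\label{ke}
\det(u_{j\bar k})=e^u
\end{equation}
such that the K\"ahler--Einstein metric
  $$g_\Omega(z;X)=\Big(\sum u_{j\bar k}(z)X_j\bar X_k\Big)^{1/2}$$
is complete. Its volume density is $V_\Omega=e^{u_\Omega}$. If
$V_\Omega$ is replaced with the Bergman kernel on the diagonal
$K_\Omega$, the same formula defines the Bergman metric $\beta_\Omega$.

The problem of comparing these two metrics goes back to Yau, see
\cite{Y3}. For convex domains Frankel \cite{F} proved by a compactness
argument that they are equivalent, with constants depending only on
$n$. Another proof, valid also for $\C$-convex domains, uses uniform
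squeezing, see \cite{LSY,Ye,KZ,NA}. The explicit constants in
\cite{Ye} contain a power of order $n$ of the squeezing constant,
which equals $n^{-1/2}$ for the polydisc, so they grow faster than
exponentially. Dimensional constants also appear in the estimates for
the Bergman metric in \cite{NPZ} and in the comparisons of the Bergman
kernel with the Eisenman volumes in \cite{NT,Ka}. As far as we know,
it has been open how the best constants in Frankel's theorem depend on
$n$, and even whether they are bounded. We settle this quantitative
form of Yau's problem, up to absolute factors.

For the densities the comparison is free of the dimension:

\begin{thm}\label{vol}
If $\Omega$ is a bounded $\C$-convex domain in $\C^n$ then
  $$\frac1{80}\leq\Big(\frac{V_\Omega}{K_\Omega}\Big)^{1/n}\leq2000.$$
\end{thm}

The $n$-th root is the natural normalization, because both densities
are multiplicative on products. The middle term equals $2\pi$ for the
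polydisc and tends to $e\pi$ for the ball.

Theorem \ref{vol} is related to the multidimensional Suita inequality
of B\l ocki and Zwonek \cite{BZ}: for pseudoconvex $\Omega$
\begin{equation}\label{suita}
K_\Omega(w)\geq\frac1{\lambda(I^A_\Omega(w))},
\end{equation}
where $\lambda$ is the Lebesgue measure and $I^A_\Omega(w)$ the Azukawa
indicatrix. The latter is contained in the Carath\'eodory indicatrix
$I^C_\Omega(w)=\{X:\gamma_\Omega(w;X)<1\}$, where
  $$\gamma_\Omega(w;X)=\sup\{|F'(w)X|:F\in\mathcal O(\Omega,\Delta),\
     F(w)=0\}$$
and $\Delta$ is the unit disc. We will prove the following counterpart
of \eqref{suita}, which needs no convexity:

\begin{thm}\label{kesuita}
If $\Omega$ is a bounded pseudoconvex domain in $\C^n$ and
$w\in\Omega$ then
  $$V_\Omega(w)\geq\frac{5^{-n}}{\lambda(I^C_\Omega(w))}.$$
\end{thm}

For the metrics the constants are at most linear:

\begin{thm}\label{met}
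If $\Omega$ is a bounded convex domain in $\C^n$ then
  $$\frac1{8n}\,\beta_\Omega\leq g_\Omega\leq5n\,\beta_\Omega.$$
\end{thm}

On homogeneous domains $g_\Omega=\beta_\Omega$, and in view of Theorem
\ref{vol} one might expect that $n$ can be removed here. Our main
result shows that neither inequality can be improved:

\begin{thm}\label{ex}
There is an absolute constant $c_0>0$ such that for every $n$ one can
find bounded convex Reinhardt domains $\Omega_j\subset\C^n$, points
$p_j\in\Omega_j$ and vectors $X_j\neq0$, $j=1,2$, with
\begin{align}
g_{\Omega_1}(p_1;X_1)&\geq c_0n\,\beta_{\Omega_1}(p_1;X_1),\label{ex1}\\
\beta_{\Omega_2}(p_2;X_2)&\geq c_0n\,g_{\Omega_2}(p_2;X_2).\label{ex2}
\end{align}
\end{thm}

Both examples come from cutting off the distinguished boundary of the
polydisc $\Delta^M$ with a ball of radius $\sqrt{\theta M}$, where
$3/5\leq\theta\leq9/10$. This changes the Bergman kernel at the origin
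by a bounded factor, but multiplies the K\"ahler--Einstein density by
a factor exponential in $M$.

The numerical constants above are not optimal. It would be interesting
to know whether the polydisc and the ball are extremal in Theorem
\ref{vol} among convex domains, and whether Theorem \ref{met} holds for
$\C$-convex ones.

In Section \ref{s1} we collect the properties of $u_\Omega$ that we
need. Theorems \ref{vol} and \ref{kesuita} are proved in Section
\ref{s2}, Theorem \ref{met} in Section \ref{s3}, and the examples are
constructed in Section \ref{s4}.

\section{K\"ahler--Einstein Potentials of Slices\label{s1}}

On a disconnected open set $u_\Omega$ is defined componentwise. We
recall from \cite{CY,MY} that for bounded pseudoconvex domains
$u_\Omega$ tends to $\infty$ at the boundary, that
$u_\Omega\leq u_{\Omega'}$ if $\Omega'\subset\Omega$, and that
$u_{\Omega_j}$ decreases to $u_\Omega$ if $\Omega_j$ increases to
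$\Omega$. By uniqueness, $V_\Omega\,d\lambda$ is invariant under
biholomorphisms and $u_{\Omega\times\Omega'}=u_\Omega+u_{\Omega'}$. In
particular
  $$u_{r\Omega}(rz)=u_\Omega(z)-2n\log r.$$
The invariance also defines $u_\Omega$ for pseudoconvex subdomains of
$B\times\Sigma$, where $B$ is a ball and $\Sigma=\{0<\re\zeta<2\}$. We
have
  $$V_\Delta(\zeta)=\frac2{(1-|\zeta|^2)^2}>1,\qquad
    V_\Sigma(\zeta)=\frac{\pi^2}{8\sin^2(\pi\re\zeta/2)}>1.$$

Write $L=\sum u^{j\bar k}\partial_j\partial_{\bar k}$, where
$(u^{j\bar k})$ is the inverse of the K\"ahler--Einstein metric. Norms
of forms are taken with respect to this metric. We will use two results
of Yau. By the Schwarz lemma \cite{Y2}, for $F$ holomorphic with values
in $S=\Delta$ or $S=\Sigma$,
\begin{equation}\label{schwarz}
V_S(F)\,|\partial F|^2\leq1.
\end{equation}
By the Omori--Yau maximum principle \cite{Y1}, for every smooth
$\varphi$ bounded from above there is a sequence of points along which
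$\varphi\to\sup\varphi$, $|\partial\varphi|\to0$ and
$\limsup L\varphi\leq0$.

We call a continuous function a {\it subsolution} if locally it is a
maximum of finitely many smooth plurisubharmonic functions $\psi$ with
$\det(\psi_{j\bar k})\geq e^\psi$. Since $\log\det$ is concave, convex
combinations of smooth subsolutions are subsolutions. A subsolution on
a bounded pseudoconvex $\Omega$ which is bounded from above does not
exceed $u_\Omega$: it is enough to compare the Hessians at a maximum
point of the difference. If $\Omega$ is convex then boundedness of the
subsolution is not needed, as one sees by shrinking $\Omega$ slightly.

For $T\subset\C^n\times\C$ set $T_\zeta=\{z:(z,\zeta)\in T\}$.

\begin{lem}\label{slice}
Let $S$ be $\Delta$ or $\Sigma$ and let $T\subset B\times S$ be open and
pseudoconvex. If $D$ is a bounded pseudoconvex open set with
$T_\zeta\Subset D$ then
  $$u_D(z)\leq u_T(z,\zeta),\qquad z\in T_\zeta.$$
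If $T_\zeta$ is convex, this also holds for $D=T_\zeta$.
\end{lem}

\begin{proof}
Put $\psi=u_T(\cdot,\zeta)$. By Cramer's rule and \eqref{schwarz},
$\det(\psi_{j\bar k})=|\partial\zeta|^2e^\psi\leq e^\psi$. On every
component of $T_\zeta$ the function $\psi-u_D$ attains its minimum, and
there $e^{u_D}\leq\det(\psi_{j\bar k})\leq e^\psi$. For the last
statement take for $D$ a dilate of $T_\zeta$ and pass to the limit.
\end{proof}

The next result is due to Tsuji \cite{T}, see also Choi \cite{Ch}. We
give a short proof by the tensor power trick, which was used for the
Bergman kernel in \cite{B}.

\begin{prop}\label{var}
If $T\subset B\times\C$ is open and pseudoconvex then the function
$U(z,\zeta)=u_{T_\zeta}(z)$ is plurisubharmonic in $T$.
\end{prop}

\begin{proof}
The statement is local in $\zeta$, so assume that
$T\subset B\times\Delta$. Monotonicity and convergence under exhaustion
show that $U$ is upper semicontinuous. Take a pseudoconvex
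$T'\Subset T$, denote the corresponding function by $U'$, and set
  $$T^k=\{(z_1,\dots,z_k,\zeta):(z_i,\zeta)\in T'\text{ for all }i\},
    \qquad\psi_k(z,\zeta)=\frac1k\,u_{T^k}(z,\dots,z,\zeta).$$
The functions $\psi_k$ are plurisubharmonic in $T'$, and Lemma
\ref{slice} with $D=(T_\zeta)^k$ gives $\psi_k\geq U$. If $D'$ is
pseudoconvex, $\Delta'$ is a disc and $D'\times\Delta'\subset T'$, then
$\psi_k\leq u_{D'}+u_{\Delta'}/k$ on this product. Thus the $\psi_k$
are locally uniformly bounded from above and $\limsup\psi_k\leq U'$.
By Fatou's lemma, the value of $U$ at the center of a closed disc in
$T'$ is at most the mean of $U'$ over its boundary. When $T'$ increases
to $T$, the functions $U'$ decrease to $U$.
\end{proof}

\section{Comparison of the Densities\label{s2}}

We begin with balanced domains.

\begin{prop}\label{bal}
If $D\subset\C^n$ is a bounded convex balanced domain then
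  $$5^{-n}\leq V_D(0)\lambda(D)\leq117^n.$$
\end{prop}

\begin{proof}
Write $u=u_D$ and let $\|\cdot\|$ be the norm with unit ball $D$. Since
$u$ is plurisubharmonic and invariant under $z\mapsto e^{it}z$, and
since $z+(1-\|z\|)D\subset D$, we have
\begin{equation}\label{harnack}
u(0)\leq u(z)\leq u(0)-2n\log(1-\|z\|).
\end{equation}
Let $MA$ be the Monge--Amp\`ere operator, normalized so that
$MA(v)=\det(v_{j\bar k})\,d\lambda$ for smooth $v$. The measure
$MA(\max\{\log\|z\|^2,a\})$ is carried by $\{\log\|z\|^2=a\}$ and has
mass $\pi^n/n!$. The comparison principle of \cite{BT} says that
  $$\int_{\{v_1<v_2\}}MA(v_2)\leq\int_{\{v_1<v_2\}}MA(v_1)$$
if $v_1,v_2$ are plurisubharmonic in a bounded domain, continuous on
its closure, and $v_1\geq v_2$ on the boundary. Set $r=1-1/e$.

First take
  $$v=u(0)+2n\max\{1+\log(\|z\|^2/r^2),-1\}.$$
By \eqref{harnack} we have $v\geq u$ for $\|z\|=r$ and $v<u$ for
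$\|z\|^2<r^2/e$. Therefore
  $$V_D(0)\Big(\frac{r^2}e\Big)^n\lambda(D)
    \leq\int_{rD\cap\{v<u\}}MA(u)\leq\frac{(2n\pi)^n}{n!}
    \leq(2\pi e)^n,$$
and $2\pi e^2/r^2<117$.

Next, for $\varepsilon>0$ take
  $$v=u(0)-2n\log r+\varepsilon+n\max\{1+\log\|z\|,0\}.$$
The set $\{u<v\}$ is relatively compact in $D$ and by \eqref{harnack}
contains $\{\|z\|\leq1/e\}$. Hence
  $$\Big(\frac\pi2\Big)^n\leq\frac{(n\pi/2)^n}{n!}
    \leq\int_{\{u<v\}}e^ud\lambda
    \leq V_D(0)\,r^{-2n}e^{n+\varepsilon}\lambda(D),$$
and $\pi r^2/(2e)>1/5$.
\end{proof}

To pass to general domains we rescale the sublevel sets of the Green
function as in \cite{BZ}. The convexity argument is the one used for
the Bergman kernel by Berndtsson and Lempert \cite{BL}.

\begin{proof}[Proof of Theorem \ref{kesuita}]
Assume that $w=0$ and write $I=I^C_\Omega(0)$, a bounded convex balanced
domain. Let $G$ be the pluricomplex Green function of $\Omega$ with
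pole at $0$ and put $I_t=e^{-t}\{G<t\}$. Proposition \ref{var} applied
to $\{(z,\zeta):G(z)<\re\zeta\}$ shows that
  $$\chi(t):=u_{I_t}(0)=u_{\{G<t\}}(0)+2nt$$
is convex. If $B(0,r)\subset\Omega\subset B(0,R)$ then
$B(0,r)\subset I_t\subset B(0,R)$ for $t\leq0$. Thus $\chi$ is bounded
on $(-\infty,0]$, and so it is non-decreasing.

For $F\in\mathcal O(\Omega,\Delta)$ with $F(0)=0$ we have
$\log|F|\leq G$, and $|F(z)-F'(0)z|\leq C|z|^2$ near $0$, uniformly in
$F$. It follows that $\gamma_\Omega(0;\cdot)\leq1+CR^2e^t$ on $I_t$ for
$t$ close to $-\infty$. Given $\varepsilon>0$, we can therefore find
$t<0$ with $I_t\subset(1+\varepsilon)I$, and then
  $$u_\Omega(0)=\chi(0)\geq\chi(t)\geq u_I(0)-2n\log(1+\varepsilon).$$
So $V_\Omega(0)\geq V_I(0)$, and Proposition \ref{bal} completes the
proof.
\end{proof}

Denote by $d_\Omega(w;X)$ the largest $d$ such that
$w+d\Delta X\subset\Omega$. We will need the estimate
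\begin{equation}\label{npz}
\gamma_\Omega(w;X)\,d_\Omega(w;X)\geq
\begin{cases}1/4,&\Omega\text{ is $\C$-convex},\\
1/2,&\Omega\text{ is convex},\end{cases}
\end{equation}
see Proposition 1 in \cite{NPZ} for the first case. The second follows
by projecting $\Omega$ into a half-plane.

\begin{proof}[Proof of Theorem \ref{vol}]
Assume again that $w=0$ and $I=I^C_\Omega(0)$. By \eqref{npz} we have
$I/4\subset\Omega$. As in \cite{BZ}, this inclusion and \eqref{suita}
give
  $$1\leq K_\Omega(0)\lambda(I)\leq16^n.$$
The same inclusion, Proposition \ref{bal} and Theorem \ref{kesuita}
give
  $$5^{-n}\leq V_\Omega(0)\lambda(I)\leq(16\cdot117)^n.$$
It remains to divide.
\end{proof}

\section{Upper Bounds for the Metrics\label{s3}}

Let $u=u_\Omega$, fix $X\neq0$ and set
$P=u_{X\bar X}=g_\Omega(\cdot\,;X)^2$. Differentiating the logarithm of
\eqref{ke} we get
  $$Lu_j=u_j,\qquad
    LP=P+\sum u^{j\bar k}u^{l\bar m}u_{Xj\bar m}\overline{u_{Xk\bar l}}.$$
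By the Cauchy--Schwarz inequality the last sum is at least
$|\partial P|^2/P$, and so
\begin{equation}\label{logP}
L\log P\geq1.
\end{equation}
We combine \eqref{logP} with a barrier made of first derivatives of
$u$. For tubes over convex cones a bound of the same order follows from
the self-concordance of the canonical barrier, proved by Hildebrand
\cite{H} and Fox \cite{Fo}.

\begin{prop}\label{ahl}
Let $\Omega\subset\C^n$ be a convex domain, bounded or contained in
$B\times\Sigma$, and assume that $a+\Delta X\subset\Omega$. Then
  $$h(z)=n+\re\sum(z_j-a_j)u_j(z)$$
is positive, $Lh=h$, and $g_\Omega(z;X)^2\leq6h(z)^2$ for all
$z\in\Omega$.
\end{prop}

\begin{proof}
Since $L((z_j-a_j)u_j)=(z_j-a_j)u_j+1$, we have $Lh=h$. For
$a'\in\Omega$ and $0<t\leq1$ the map $z\mapsto a'+t(z-a')$ sends
$\Omega$ into itself, so
  $$u(a'+t(z-a'))+2n\log t\leq u(z).$$
Differentiation at $t=1$ gives $n+\re\sum(z_j-a_j')u_j\geq0$. Using all
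$a'\in a+\Delta X$ we see that $f=\sum X_ju_j$ satisfies $|f|\leq h$.
As $h(a)=n$, the strong maximum principle gives $h>0$.

Put $H=\sqrt2\,h$ and $Q=H^2-|f|^2$, so that $h^2\leq Q\leq2h^2$. We
have $Lf=f$ and $|\bar\partial f|^2=P$. With
$Y=|\partial f|^2+|\bar\partial f|^2$ and $\alpha=\partial|f|^2$,
  $$L(-\log Q)=-2+\frac YQ
    +\frac{|2H\partial H-\alpha|^2-2Q|\partial H|^2}{Q^2}.$$
The last numerator equals
  $$2(H^2+|f|^2)\Big|\partial H-\frac{H\alpha}{H^2+|f|^2}\Big|^2
     -\frac{Q|\alpha|^2}{H^2+|f|^2},$$
and $|\alpha|^2\leq2|f|^2Y$. Therefore
  $$L(-\log Q)\geq-2+\frac Y{H^2+|f|^2}\geq-2+\frac P{3Q}.$$
By \eqref{logP} the function $\rho=P/Q$ satisfies
$L\rho\geq\rho L\log\rho\geq\rho(\rho/3-1)$. For the negative function
$\varphi=-(1+\rho)^{-1/2}$ this means that
  $$\frac{\rho(\rho/3-1)}{(1+\rho)^2}\leq\frac{L\rho}{(1+\rho)^2}
     =2|\varphi|L\varphi+6|\partial\varphi|^2.$$
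The Omori--Yau principle gives $\rho\leq3$, hence $P\leq6h^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{met}]
We may work at the point $0$ and assume that $d_\Omega(0;X)=1$.
Proposition \ref{ahl} with $a=0$, together with \eqref{schwarz} and
\eqref{npz}, gives
\begin{equation}\label{gb}
1/\sqrt2\leq\sqrt2\,\gamma_\Omega(0;X)\leq g_\Omega(0;X)\leq\sqrt6\,n.
\end{equation}
Recall (see \cite{JP}) that $\gamma_\Omega\leq\beta_\Omega$ and
\begin{equation}\label{berg}
K_\Omega(w)\beta_\Omega(w;X)^2=\sup\Big\{|f'(w)X|^2:
   f\in\mathcal O(\Omega),\ f(w)=0,\ \int_\Omega|f|^2d\lambda\leq1\Big\}.
\end{equation}
For $|\zeta|=r<1$ we have $\zeta X+(1-r)\Omega\subset\Omega$, and so
$K_\Omega(\zeta X)\leq(1-r)^{-2n}K_\Omega(0)$. The Cauchy estimate on
the circle of radius $r=1/(n+1)$ now yields
  $$\frac12\leq\beta_\Omega(0;X)\leq\frac1{r(1-r)^n}\leq e(n+1).$$
Together with \eqref{gb} this proves the theorem.
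\end{proof}

The K\"ahler--Einstein metric is not monotone under inclusion in any
obvious way. The following estimate, needed for \eqref{ex2}, bounds it
by densities, which are.

\begin{prop}\label{prod}
Let $E\subset\C^{n-1}$ and $\Omega\subset E\times\Delta$ be bounded
convex domains and let $e_n=(0,\dots,0,1)$. Then
  $$g_\Omega((x,w);e_n)^2\leq e\,\frac{V_\Omega(x,w)}{V_E(x)},
     \qquad(x,w)\in\Omega.$$
\end{prop}

\begin{proof}
Write $u=u_\Omega$, $P=u_{w\bar w}$ and
$v=u-u_E(x)-u_\Delta(w)\geq0$. Let $\mu_1\leq\dots\leq\mu_n$ be the
eigenvalues of the complex Hessian of $u_E+u_\Delta$ with respect to
$(u_{j\bar k})$. Then $Lv=n-\sum\mu_i$, $v=-\sum\log\mu_i$ and
$\mu_1\leq e^{u_\Delta}/P$. Hence
  $$v-Lv=\sum(\mu_i-1-\log\mu_i)\geq-1-\log\mu_1
     \geq\log P-u_\Delta-1.$$
By \eqref{schwarz} we have $Lu_\Delta=V_\Delta|\partial w|^2\leq1$. So
by \eqref{logP} the function $\varphi=\log P-u_\Delta-v-1$ satisfies
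  $$L\varphi\geq-Lv\geq\varphi.$$
Proposition \ref{ahl} provides $h>0$ with $Lh=h$ and
$\varphi\leq\log P\leq2\log h+C$. For $\varepsilon>0$ the function
$\varphi-\varepsilon h$ is thus bounded from above and
$L(\varphi-\varepsilon h)\geq\varphi-\varepsilon h$. By the Omori--Yau
principle $\varphi\leq\varepsilon h$. Therefore $\varphi\leq0$, which is
the claim.
\end{proof}

\section{Truncated Polydiscs\label{s4}}

For $M\geq2$ and $s<8$ set
  $$A_s=\Big\{z\in\Delta^M:\frac{|z|^2}M<\frac{8-s}{10}\Big\},\qquad
    U(z,s)=u_{A_s}(z).$$
The set $\{(z,\zeta):z\in A_{\re\zeta}\}$ is convex. By Proposition
\ref{var} the function $U(z,\re\zeta)$ is plurisubharmonic there, and in
particular $U$ is convex in $s$.

\begin{lem}\label{cut}
For $s\leq2$ we have $\pi^M/6\leq\lambda(A_s)\leq\pi^M$. There is an
absolute constant $c\in(0,1)$ such that for every $z$ the function
$U(z,s)-cMs$ is non-decreasing on $\{s\geq-1:z\in A_s\}$.
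\end{lem}

\begin{proof}
The mean of $q=|z|^2/M$ over $\Delta^M$ is $1/2$. So $\{q\geq3/5\}$ has
relative volume at most $5/6$, which gives the first statement.

Let $c=e^{-400}/200$ and $f(t)=ce^{400t}$, so that $f'\leq2$ on $[0,1]$.
Consider $\psi=u_{\Delta^M}+Mf(q)$ on $A_{-1}$, where $q<9/10$. The
complex Hessian of $Mf(q)$ is at least $f'(q)$ times the identity. Since
$\log(1+t)\geq t/2$ on $[0,1]$,
\begin{align*}
\log\det(\psi_{j\bar k})-u_{\Delta^M}
 &\geq\sum_{j=1}^M\log\Big(1+\frac{f'(q)}2(1-|z_j|^2)^2\Big)\\
 &\geq\frac{f'(q)}4M(1-q)^2\geq Mf(q).
\end{align*}
Thus $\psi$ is a subsolution. As $A_{-2}=\Delta^M$, we obtain
$U(z,-1)\geq U(z,-2)+cM$ for $z\in A_{-1}$. Convexity in $s$ finishes
the proof.
\end{proof}

From now on $b=cM/2$. It is enough to prove Theorem \ref{ex} for large
$n$, since in the remaining dimensions one can take the polydisc and
decrease $c_0$.

\begin{proof}[Proof of Theorem \ref{ex}, inequality \eqref{ex1}]
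Let $n=M+1$ and
  $$\Omega=\{(z,w)\in\C^M\times\Delta:z\in A_{|w|}\}.$$
This is a convex Reinhardt domain. Its fibers are balanced, so for
$f\in\mathcal O(\Omega)$ Lemma \ref{cut} gives
  $$\int_\Omega|f|^2d\lambda\geq\frac{\pi^M}6
      \int_\Delta|f(0,\cdot)|^2d\lambda.$$
Also $K_\Omega\geq1/\lambda(\Omega)\geq\pi^{-M-1}$. From \eqref{berg}
and the Cauchy estimates we get, with an absolute constant $C$,
\begin{equation}\label{bsmall}
\beta_\Omega((0,w);e_n)\leq C,\qquad|w|\leq1/2.
\end{equation}

We will show that $u=u_\Omega$ grows quickly in $w$. The domain $\Omega$
contains $tA_0\times M^{-1}\Delta$, where $t^2=1-1/(8M)$, and so
\begin{equation}\label{up}
u(0,0)\leq U(0,0)+2\log M+1.
\end{equation}
The function $\sigma(w)=(|w|^2+M^{-2})^{1/2}-M^{-1}$ satisfies
$0\leq\sigma\leq|w|$ and
\begin{equation}\label{sig}
b\,\sigma_{w\bar w}\geq\frac{cM^2}{8(1+M\sigma)}
    \geq\Big(\frac{cM}4\Big)^2e^{-b\sigma}.
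\end{equation}
We claim that on $\Omega$
\begin{equation}\label{low}
u\geq\Psi:=U(z,\sigma(w))-b\sigma(w)+2\log(cM/4).
\end{equation}
The function $U(z,s)-2bs$ is plurisubharmonic and, by Lemma \ref{cut},
non-decreasing in $s=\re\zeta\geq-1$. Since $\sigma$ is subharmonic,
$\Psi-b\sigma$ is plurisubharmonic. For $r<1$ let $v=u_{r\Omega}$. The
upper semicontinuous function $\Psi-v$ attains its maximum over
$r\Omega$ at some point $p$. Let $N$ be the complex Hessian of
$v-b\sigma$ at $p$ and $N'$ its block in the variables $z$. Up to a
constant, $v-b\sigma$ touches $\Psi-b\sigma$ from above at $p$.
Therefore $N\geq0$ and $N'\geq(U_{j\bar k})$. At $p$ we obtain from
\eqref{sig}
  $$e^v=\det N+b\,\sigma_{w\bar w}\det N'
     \geq b\,\sigma_{w\bar w}\,e^{U(z,\sigma)}\geq e^\Psi.$$
So $\Psi\leq v$ on $r\Omega$, and \eqref{low} follows as $r\to1$.

By Lemma \ref{cut} we have $U(0,\sigma)\geq U(0,0)+2b\sigma$. Hence
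\eqref{up} and \eqref{low} imply
  $$u(0,w)-u(0,0)\geq\frac c2(M|w|-1)+2\log\frac c4-1.$$
Choose an absolute constant $R$ such that the right-hand side equals $1$
for $|w|=R/M$, and let $M\geq2R$. By Jensen's formula
$u_{w\bar w}(0,w)\geq M^2/R^2$ for some $w$ with $|w|\leq R/M$. Together
with \eqref{bsmall} this gives \eqref{ex1}.
\end{proof}

For the opposite inequality we need two nested domains with very
different volumes and comparable K\"ahler--Einstein densities at the
origin. With $\varepsilon=c/4$ set
  $$D_s=A_s\times(1+\varepsilon s)\Delta^M,\qquad
    E_t=\bigcup_{0<s<t}D_s,\qquad0\leq s\leq2,\ \ 0<t\leq2.$$
The domain $T=\{(x,\zeta)\in\C^{2M}\times\Sigma:x\in D_{\re\zeta}\}$ is
convex, and so the $E_t$ are convex Reinhardt domains. They contain
$D_0$ and $D_t$. By Lemma \ref{cut}
\begin{equation}\label{Evol}
\frac16\leq\frac{\lambda(E_t)}{\pi^{2M}(1+\varepsilon t)^{2M}}\leq1
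\end{equation}
and
\begin{equation}\label{slope}
u_{D_s}(0)\geq u_{D_0}(0)+cMs-2M\varepsilon s\geq u_{E_1}(0)+bs.
\end{equation}
Thus $\lambda(E_2)/\lambda(E_1)$ is exponential in $M$. Nevertheless:

\begin{prop}\label{same}
For $M$ large enough, $V_{E_1}(0)\leq e^9\,V_{E_2}(0)$.
\end{prop}

\begin{proof}
We construct subsolutions by the partial Legendre transform, as in
Kiselman's minimum principle \cite{K}. By uniqueness, $\hat u=u_T$
depends only on $x$ and $s=\re\zeta$. For fixed $x\in E_2$ it is
strictly convex in $s$ and tends to $\infty$ at both ends of its
interval of definition. For $\tau\in\{0,b\}$ put
  $$W_\tau(x)=\min_s\big(\hat u(x,s)-\tau s\big).$$
The minimum is attained at a unique point $s_\tau(x)\in(0,2)$, which
depends smoothly on $x$. The complex Hessian of $W_\tau$ is the Schur
complement of $\hat u_{\zeta\bar\zeta}$ in the complex Hessian of
$\hat u$ at $(x,s_\tau(x))$. So $W_\tau$ is plurisubharmonic and
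\begin{equation}\label{schur}
\det\big((W_\tau)_{j\bar k}\big)
  =\frac{e^{\hat u}}{\hat u_{\zeta\bar\zeta}}
  \geq\frac{e^{W_\tau}}{\hat u_{\zeta\bar\zeta}}.
\end{equation}

Let $x\in E':=(1-1/M)E_2$. Since $T$ is convex and contains
$\{0\}\times\Sigma$, it contains $\{x\}\times(s_*+M^{-1}\Delta)$ for
some $s_*\in(0,2)$. We apply Proposition \ref{ahl} to $T$ with
$a=(x,s_*)$ and $X=(0,1/M)$. At $(x,s_\tau(x))$ we have
$\hat u_\zeta=\tau/2$, hence $h\leq2M+1+b\leq4M$ and
$\hat u_{\zeta\bar\zeta}\leq96M^4$. Set $\ell=\log(96M^4)$. By
\eqref{schur}, both $W_0-\ell$ and $W_b-\ell$ are subsolutions on $E'$.

We now glue them with $u_{E_1}$ to remove the loss $\ell$. Let
$\delta=2\ell/b$ and take $M$ so large that $\delta<1$ and
$\delta\ell\leq1$. Lemma \ref{slice} gives
\begin{equation}\label{sl}
u_{D_s}(x)\leq\hat u(x,s).
\end{equation}
Hence on the open set $\{s_0<1\}\subset E_1$ we have $u_{E_1}\leq W_0$.
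Also $W_b\leq W_0-bs_0$. The function
  $$\psi=(1-\delta)u_{E_1}+\delta(W_b-\ell)$$
is a subsolution on $E'\cap\{s_0<1\}$, and on $\{1/2\leq s_0<1\}$
  $$\psi\leq W_0-\delta b/2=W_0-\ell.$$
Therefore
  $$\Psi=\begin{cases}\max\{\psi,W_0-\ell\}&\text{on }\{s_0<1\},\\
      W_0-\ell&\text{on }\{s_0>1/2\}\end{cases}$$
is well defined and continuous on $E_2$, and is a subsolution on
$E'\Subset E_2$. It follows that $\Psi\leq u_{E'}$.

By \eqref{slope} and \eqref{sl} we have
$\hat u(0,s)\geq u_{E_1}(0)+bs$. In particular $W_b(0)\geq u_{E_1}(0)$,
so if $s_0(0)<1$ then $\Psi(0)\geq u_{E_1}(0)-\delta\ell$. Otherwise
$\Psi(0)\geq u_{E_1}(0)+b-\ell$. In both cases
$u_{E'}(0)\geq u_{E_1}(0)-1$, and finally
  $$u_{E_2}(0)=u_{E'}(0)+4M\log(1-1/M)\geq u_{E_1}(0)-9.$$
This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}, inequality \eqref{ex2}]
Both metrics split on products, so after multiplying by a disc it is
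enough to consider $n=2M+1$. Let
  $$\Omega=\{(x,w)\in\C^{2M}\times\Delta:x\in E_{2-|w|}\}.$$
This Reinhardt domain is convex, being a projection of the convex set
$\{(x,s,w):x\in D_s,\ 0<s<2-|w|,\ |w|<1\}$. We have
$E_1\times\Delta\subset\Omega\subset E_2\times\Delta$, so Propositions
\ref{prod} and \ref{same} give
  $$g_\Omega(0;e_n)^2\leq e\,\frac{2V_{E_1}(0)}{V_{E_2}(0)}\leq2e^{10}.$$
On the other hand $K_\Omega(0)=1/\lambda(\Omega)$. We test \eqref{berg}
with a multiple of $w$ and use \eqref{Evol}. With
$\eta=\varepsilon/(1+2\varepsilon)<1/2$,
  $$\beta_\Omega(0;e_n)^2\geq\frac{\lambda(\Omega)}{\int_\Omega|w|^2d\lambda}
    \geq\frac{\int_0^1r(1-\eta r)^{2M}dr}{6\int_0^1r^3(1-\eta r)^{2M}dr}
    \geq\frac{\int_0^1re^{-4M\eta r}dr}{6\int_0^\infty r^3e^{-2M\eta r}dr}.$$
If $4M\eta\geq1$, the last numerator is at least $(8M\eta)^{-2}$, and the
denominator equals $36(2M\eta)^{-4}$. Thus
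$\beta_\Omega(0;e_n)\geq M\eta/12$, and \eqref{ex2} follows.
\end{proof}

\end{document}
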